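\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Pure multi-kinks of the complex $\phi^6$ equation]{On non-uniqueness and rigidity of pure multi-kink solutions of the complex $\phi^6$ equation}
\author{Claude}
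\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solutions of the complex $\phi^6$ equation in $\RR^{1+1}$ which converge in the energy norm, up to modulation, to a sum of kinks with distinct velocities. The kinks are exponentially localized energy minimizers, so one would expect exponential convergence and a finite-dimensional family of solutions. We show that both expectations fail. A massless wave can stay trapped between two receding kinks while its energy tends to zero, and every finite energy free wave on the expanding interval arises in this way. We obtain a set of solutions of infinite topological dimension, converging at the rate $t^{-1/2}$. This rate is the exact threshold: a solution which does better along one sequence of times converges exponentially and is determined by its asymptotic positions and phases.
\end{abstract}

\maketitle

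\section{Introduction}

\subsection{Setting of the problem}

This article is about the cubic-quintic Klein-Gordon equation, or complex $\phi^6$ model,
\begin{equation}\tag{KG}\label{KG}
\partial_t^2\phi-\partial_x^2\phi+(1-|\phi|^2)(1-3|\phi|^2)\phi=0,\qquad \phi:\RR\times\RR\to\CC .
\end{equation}
We identify $\CC$ with $\RR^2$ and write $a\cdot b=\operatorname{Re}(\bar ab)$. The last term of \eqref{KG} is $\nabla W(\phi)$, where
$$W(\phi):=\tfrac12|f(\phi)|^2,\qquad f(\phi):=(1-|\phi|^2)\phi .$$
To a state $U=(\phi,\dot\phi)\in H^1(\RR)\times L^2(\RR)$ we attach the densities
$$e:=\tfrac12|\dot\phi|^2+\tfrac12|\phi_x|^2+W(\phi),\quad p:=-\dot\phi\cdot\phi_x,\quad q_0:=\operatorname{Im}(\bar\phi\dot\phi),\quad q_1:=\operatorname{Im}(\bar\phi\phi_x).$$
Along a solution $U(t)=(\phi(t),\partial_t\phi(t))$, they satisfy
\begin{equation}\label{laws}
\partial_te+\partial_xp=0,\qquad \partial_tp+\partial_x(e-2W)=0,\qquad \partial_tq_0-\partial_xq_1=0 .
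\end{equation}
The conserved energy can be written as
$$E(U):=\int_\RR e\,dx=\tfrac12\|\cV(U)\|_{L^2}^2,\qquad \cV(U):=(\dot\phi,\phi_x,f(\phi)).$$
Since $H^1$ is an algebra, the Cauchy problem is locally well-posed in $H^1\times L^2$. It is globally well-posed because $E$ bounds $\|\partial_t\phi\|_{L^2}$ and $\|\partial_x\phi\|_{L^2}$. All solutions below belong to this class.

The vacua are the origin, which is massive, and the points of the unit circle, where the modulus is massive and the phase is massless. They are connected by the kink
$$H(x):=(1+e^{-2x})^{-1/2},\qquad H'=f(H),\qquad \int_\RR (H')^2\,dx=\tfrac14 .$$
The kink converges exponentially at both ends, and it minimizes the energy among all transitions from $0$ to the circle.

We fix once and for all $n\ge1$, $N=2n$ and velocities
$$-1<v_1<\dots<v_N<1,\qquad v:=(v_1,\dots,v_N).$$
Let $\mu_j:=(1-v_j^2)^{1/2}$, $\gamma_j:=1/\mu_j$ and $\epsilon_j:=(-1)^{j+1}$. For positions $\xi_1<\dots<\xi_N$, we set $d(\xi):=\min_j(\xi_{j+1}-\xi_j)$ and
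$$H_j(x):=H\big(\epsilon_j\gamma_j(x-\xi_j)\big),\qquad \cV_j:=(-v_j,1,\epsilon_j\mu_j)H_j',\qquad K_\xi:=\sum_{l=1}^nH_{2l-1}H_{2l}.$$
Thus $\cV_j$ is the value of $\cV$ on the $j$-th traveling kink, whose energy is $\gamma_j/4$. The profile $K_\xi$ consists of $n$ \emph{bubbles} $(\xi_{2l-1},\xi_{2l})$ in which it is close to $1$. The distance from $U$ to the sums of kinks is measured by
\begin{gather*}
\delta(U;\xi):=\min_{\alpha\in\RR^N}\Big\|\cV(U)-\sum_{j=1}^Ne^{\ii\alpha_j}\cV_j\Big\|_{L^2}+\big\||\phi|-K_\xi\big\|_{L^\infty}+e^{-d(\xi)/2},\\
\delta(U):=\inf_\xi\delta(U;\xi).
\end{gather*}
A solution is called a \emph{pure multi-kink} if $\delta(U(t))\to0$ as $t\to+\infty$. Such a solution has energy exactly $\frac14\sum_j\gamma_j$, so that no energy is left for radiation.

The classification of pure multi-solitons with distinct velocities began with the generalized Korteweg-de Vries equations. Martel \cite{martel} proved uniqueness in the subcritical and critical cases, and Combet \cite{combet} found exactly an $N$-parameter family in the supercritical case. Classifications under an algebraic rate of convergence were obtained by C\^ote and Friederich \cite{cf} for Schr\"odinger equations and by Friederich \cite{fr} for focusing Klein-Gordon equations. For real scalar fields with non-degenerate vacua, Chen and Jendrej \cite{cj1} showed that the exponentially converging multi-kinks form a finite-dimensional manifold. We also mention the recent classification by Martel and Merle \cite{mm26} for the energy-critical wave equation in dimension $5$. The following result requires neither a rate nor prescribed positions.

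\begin{theorem}[Chen and Jendrej \cite{cj2}]\label{th_cj}
Consider the focusing cubic Klein-Gordon equation in $\RR^{1+3}$. Assume that a solution converges in the energy space to a sum of $N$ ground states with distinct velocities and arbitrary well-separated, time-dependent centers. Then it converges exponentially to such a sum with affine centers. The solutions with given affine centers form a Lipschitz manifold of dimension $N$.
\end{theorem}

The introduction of \cite{cj2} explains why this should be expected. Exponentially localized solitons with distinct velocities have exponentially small interactions, so any pure multi-soliton should converge exponentially. Is this a general principle? In particular, do the pure multi-solitons of a wave equation with such solitons always form a finite-dimensional family? We answer both questions in the negative, and we find the exact rate of convergence at which the principle is restored for \eqref{KG}.

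\subsection{Main results}

Inside a bubble, the phase $\theta$ of $\phi$ approximately solves the free wave equation. At low frequency this wave cannot enter the massive vacuum outside, and the two kinks act on it as receding mirrors. Set
$$\ell_j:=\log\frac{1+v_j}{1-v_j},\qquad \mathbb T_l:=\RR/(\ell_{2l}-\ell_{2l-1})\mathbb Z,\qquad \cH:=\prod_{l=1}^nL^2(\mathbb T_l;\RR).$$
The finite energy free waves in $\{v_{2l-1}t<x<v_{2l}t\}$ which satisfy the Neumann condition $(\partial_x+v_j\partial_t)\theta=0$ on both sides are given by
\begin{equation}\label{free}
\theta_t+\theta_x=\frac{2h_l(\log(t+x))}{t+x},\qquad \theta_t-\theta_x=\frac{2h_l(\log(t-x)+\ell_{2l})}{t-x},
\end{equation}
with $h_l\in L^2(\mathbb T_l)$. Their energy is of order $1/t$; see \cite{balazs,sengouga} for the Dirichlet analogue.

Accordingly, for any solution $\phi$ of \eqref{KG} and $t>0$, we define its \emph{trapped wave} $h_\phi(t)\in\cH$ by
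\begin{equation}\label{def_h}
\begin{aligned}
h_{\phi,l}\big(t;\log(t+x)\big)&:=\tfrac12(t+x)(q_0+q_1)(t,x),\\
h_{\phi,l}\big(t;\log(t-x)+\ell_{2l}\big)&:=\tfrac12(t-x)(q_0-q_1)(t,x),
\end{aligned}
\qquad v_{2l-1}t<x<v_{2l}t.
\end{equation}
The two arguments on the left describe adjacent intervals which together make up one period, so the definition makes sense.

Our first result says that all the waves \eqref{free} occur in pure multi-kinks.

\begin{theorem}\label{th_exist}
There is $C>0$, depending only on $v$, such that for every $h\in\cH$ there exists a pure multi-kink $\phi$ with
$$h_\phi(t)\to h\quad\text{in }\cH\quad\text{as }t\to+\infty$$
and
$$C^{-1}\|h\|_\cH\le\liminf_{t\to+\infty}t^{1/2}\delta(U(t))\le\limsup_{t\to+\infty}t^{1/2}\delta(U(t))\le C\|h\|_\cH .$$
Moreover, the initial data of the pure multi-kinks with $\delta(U(t))=O(t^{-1/2})$ contain a compact subset of $H^1\times L^2$ of infinite covering dimension.
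\end{theorem}

In particular, no finite-dimensional topological submanifold of $H^1\times L^2$ contains all these data. Conversely, the trapped wave has a limit for every solution which converges at this rate.

\begin{theorem}\label{th_wave}
Let $\phi$ be a pure multi-kink such that $\liminf_{t\to+\infty}t^{1/2}\delta(U(t))<\infty$. Then $\delta(U(t))=O(t^{-1/2})$, and $h_\phi(t)$ converges weakly in $\cH$ as $t\to+\infty$.
\end{theorem}

Our last result is a classification. For $y\in\RR^N$ and $\vartheta\in\RR^n$, let
$$K_{y,\vartheta}(t):=\sum_{l=1}^ne^{\ii\vartheta_l}H_{2l-1}H_{2l},\qquad\text{with }\xi=vt+y .$$

\begin{theorem}\label{th_class}
\begin{enumerate}
\item For all $y$ and $\vartheta$, there is exactly one solution $\Phi_{y,\vartheta}$ such that
\begin{equation}\label{fast}
\big\|\big(\Phi_{y,\vartheta}-K_{y,\vartheta},\,\partial_t\Phi_{y,\vartheta}-\partial_tK_{y,\vartheta}\big)(t)\big\|_{H^1\times L^2}=O(t^{-k})\quad\text{for every }k.
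\end{equation}
This norm decays exponentially.
\item Let $\phi$ be a pure multi-kink which is none of the $\Phi_{y,\vartheta}$, and let $\xi(t)$ be any positions such that $\delta(U(t);\xi(t))\to0$. Then
$$\liminf_{t\to+\infty}t^{1/2}\delta(U(t))>0\qquad\text{and}\qquad\liminf_{t\to+\infty}\frac{|\xi(t)-vt|}{\log t}>0 .$$
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $a>0$. The pure multi-kinks with $\delta(U(t))=O(t^{-a})$ are exactly the $\Phi_{y,\vartheta}$ if $a>\frac12$, and form an infinite-dimensional set if $a\le\frac12$.
\end{corollary}

\begin{remark}
As in Theorem \ref{th_cj}, the positions are not prescribed in our definition of a pure multi-kink. This is essential: by Theorem \ref{th_class}, the $\Phi_{y,\vartheta}$ are the only pure multi-kinks with asymptotically affine positions, with no assumption on the rate. The topology matters too. We use the norm given by the energy, which does not control the phase itself in a bubble, just as $\dot H^1\times L^2$ does not control the $L^2$ norm of a free wave. The modulus does converge in $H^1$, by Lemma \ref{lem_coer}.
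\end{remark}

When $\vartheta=0$, the solution $\Phi_{y,\vartheta}$ is the real multi-kink of \cite{cj1}. The role of massless modes in bubbles of the complex $\phi^6$ model has been studied numerically in \cite{bubbles}. We do not know whether a nonzero $h$ determines the solution up to finitely many parameters, nor whether some pure multi-kinks satisfy $t^{1/2}\delta(U(t))\to\infty$.

\subsection{Outline and organization of the article}

The main tool is the functional $\int(e-\chi p)\,dx$, where $\chi$ is a piecewise affine function which equals $v_j$ near the $j$-th kink. This weight is due to Martel and Merle \cite{mm16}. Friederich \cite{fr} used the resulting inequality $-\cF'\le\frac\lambda t\cF+\cdots$, with $\lambda>1$, to classify multi-solitons under an algebraic decay assumption. A trapped wave is exactly at the endpoint $\lambda=1$. We reach this endpoint, with integrable errors, by flattening $\chi$ only on windows of width $\sqrt t$ which follow the kinks. Coercivity comes from Bogomolny's identity \cite{bogo} applied to the nonlinear functional, so no mass gap is needed.

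The endpoint inequality gives uniform estimates, backward in time, for solutions which carry a prescribed wave at a large time. We then use the compactness method of \cite{merle,martel}. The positions are adjusted by a topological argument, in the spirit of \cite{cmm} and of the construction of kink clusters with given initial positions in \cite{jl}. The wave survives in the limit because its Fourier coefficients are almost conserved.

Section \ref{s_mono} contains the modulation and the monotonicity property. Theorems \ref{th_wave}, \ref{th_exist} and \ref{th_class} are proved in Sections \ref{s_wave}, \ref{s_constr} and \ref{s_class} respectively. A linear energy estimate is deferred to the appendix.

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. The constants $c,C>0$ depend only on $v$, unless further parameters have been fixed. The laws \eqref{laws} hold in the sense of distributions, by approximation with $H^2\times H^1$ solutions, and can be integrated against bounded Lipschitz weights. Identities involving time derivatives are meant almost everywhere.

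\section{Notations, modulation, and a monotonicity property}\label{s_mono}

\subsection{Modulation and coercivity}

We use repeatedly that
$$H(x)\le e^{x},\qquad 1-H(x)^2\le e^{-2x},\qquad 0<H'(x)\le e^{-|x|}.$$
Given $\xi$, let $I_j$ be the interval of points which are closer to $\xi_j$ than to the other $\xi_k$. On $I_j$, the functions $K_\xi-H_j$ and $\cV_k$, $k\ne j$, are $O(e^{-d(\xi)/2})$ in $L^2\cap L^\infty$.

Fix an even function $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\int\zeta=1$. Set $\rho:=|\phi|$ and
$$\cM(y):=\int_\RR\rho(x)^2\zeta(x-y)\,dx .$$
The constant $\delta_0>0$ below will be decreased finitely many times.

\begin{lemma}\label{lem_mod}
There is $\delta_0>0$ such that, if $\delta(U)<\delta_0$, the equation $\cM=\frac12$ has exactly $N$ solutions $\xi_1<\dots<\xi_N$. They satisfy $|\cM'(\xi_j)|\ge c$, and $|\xi-\tilde\xi|\lesssim\delta(U;\tilde\xi)$ whenever $\delta(U;\tilde\xi)<\delta_0$.
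\end{lemma}

\begin{proof}
Let $\delta(U;\tilde\xi)<\delta_0$. On $I_j(\tilde\xi)$, the function $\cM$ is within $C\delta(U;\tilde\xi)$, in $C^1$ norm, of the convolution of $\zeta$ with
$$H\big(\epsilon_j\gamma_j(x-\tilde\xi_j)\big)^2=\tfrac12+\tfrac12\epsilon_j\tanh\big(\gamma_j(x-\tilde\xi_j)\big).$$
This convolution is a fixed function of $y-\tilde\xi_j$. Its derivative does not vanish, and it equals $\frac12$ at $y=\tilde\xi_j$. The lemma follows.
\end{proof}

From now on, $\xi$ denotes these \emph{centers}, and $d$, $H_j$, $\cV_j$, $I_j$ refer to them. The centers depend continuously on $U$, and only through $\rho$. Moreover,
$$\|\rho-K_\xi\|_{L^\infty}+e^{-d/2}\lesssim\delta(U).$$
We introduce
$$A_j:=\dot\phi+v_j\phi_x,\qquad B_j:=\mu_j\phi_x-\epsilon_jf(\phi),\qquad \beta^2:=\sum_{j=1}^N\int_{I_j}\big(|A_j|^2+|B_j|^2\big)dx .$$
Since $q_0+v_jq_1=\operatorname{Im}(\bar\phi A_j)$ and $\mu_jq_1=\operatorname{Im}(\bar\phi B_j)$, we have
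\begin{equation}\label{currents}
|q_0|+|q_1|\lesssim\rho\,(|A_j|+|B_j|),\qquad\|q_0\|_{L^2}+\|q_1\|_{L^2}\lesssim\beta .
\end{equation}

\begin{lemma}\label{lem_coer}
Let $\delta(U)<\delta_0$. For each $j$, there is $x_j^*\in[\xi_j-1,\xi_j+1]$ such that, with $\alpha_j:=\arg\phi(x_j^*)$,
\begin{gather}
\|\rho-H_j\|_{H^1(I_j)}+\|\cV(U)-e^{\ii\alpha_j}\cV_j\|_{L^2(I_j)}\lesssim\beta,\label{coer1}\\
\|\phi-e^{\ii\alpha_j}H_j\|_{L^2(I_j)}\lesssim(\xi_N-\xi_1)\beta .\label{coer2}
\end{gather}
Furthermore $\delta(U)\simeq\delta(U;\xi)\simeq\beta+e^{-d/2}$. Along a solution, the centers are $C^1$ in time and
\begin{equation}\label{speed}
|\dot\xi_j-v_j|\lesssim\beta .
\end{equation}
\end{lemma}

\begin{proof}
By reflection we may assume $\epsilon_j=1$. Let $r:=\rho-H_j$. Since $\int(\rho^2-H_j^2)\zeta(x-\xi_j)\,dx=0$, the function $r$ vanishes at some $x^*=x_j^*\in[\xi_j-1,\xi_j+1]$.

Put $b:=\mu_j\rho_x-f(\rho)$. Then $b=\rho^{-1}\phi\cdot B_j$ where $\phi\ne0$, and $b=0$ almost everywhere on $\{\phi=0\}$. Hence $|b|\le|B_j|$, and
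$$\mu_jr_x=ar+b,\qquad a:=1-\rho^2-\rho H_j-H_j^2 .$$
On $I_j$ we have $|r|\lesssim\delta_0$. So $a$ is bounded, and for a fixed $R$ we have $a\ge\frac12$ if $x\le\xi_j-R$ and $a\le-\frac12$ if $x\ge\xi_j+R$. Integrating from $x^*$, we get
$$|r(x)|\lesssim\Big|\int_{x^*}^xe^{-|x-y|/2}|b(y)|\,dy\Big|,\qquad x\in I_j .$$
By Young's inequality and the equation, $\|r\|_{H^1(I_j)}\lesssim\beta$.

Next, $w:=\phi-e^{\ii\alpha_j}H_j$ vanishes at $x^*$ and satisfies
$$\mu_jw_x=(1-H_j^2)w+\tilde B,\qquad\tilde B:=(H_j^2-\rho^2)\phi+B_j,\qquad\|\tilde B\|_{L^2(I_j)}\lesssim\beta .$$
Therefore $w(x)=\gamma_jH_j(x)\int_{x^*}^x\tilde B/H_j\,dy$. For $x\le y\le x^*$ we have $H_j(x)/H_j(y)\lesssim e^{x-y}$, so $\|w\|_{L^2(I_j\cap\{x\le x^*\})}\lesssim\beta$. For $x\ge x^*$ in $I_j$, we have $|w(x)|\lesssim|x-x^*|^{1/2}\beta$. These bounds give \eqref{coer2}, as well as $\|(1-H_j^2)w\|_{L^2(I_j)}\lesssim\beta$. Hence $\|w_x\|_{L^2(I_j)}\lesssim\beta$, and \eqref{coer1} follows from
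$$\cV(U)-e^{\ii\alpha_j}\cV_j=(A_j-v_jw_x,\ w_x,\ \mu_jw_x-B_j).$$

By \eqref{coer1} and the Sobolev inequality, $\delta(U;\xi)\lesssim\beta+e^{-d/2}$. Conversely, $A_j$ and $B_j$ are linear in $\cV(U)$ and vanish on all translates of $e^{\ii\alpha}\cV_j$. Thus $\beta+e^{-d/2}\lesssim\delta(U;\tilde\xi)$ whenever $\delta(U;\tilde\xi)<\delta_0$.

Finally, along a solution $\cM$ is $C^1$ in $(t,y)$, and
$$(\partial_t+v_j\partial_y)\cM(t,\xi_j)=2\int\phi\cdot A_j\,\zeta(x-\xi_j)\,dx=O(\beta).$$
The implicit function theorem yields \eqref{speed}.
\end{proof}

\subsection{A Lyapunov functional}

For $\delta(U)<\delta_0$, let
$$\tau:=\min_{1\le j<N}\frac{\xi_{j+1}-\xi_j}{v_{j+1}-v_j}\simeq d,\qquad L:=\sqrt\tau,\qquad Z_j:=[\xi_j-L,\xi_j+L].$$
If $\delta_0$ is small, then $L$ is large and $Z_j\subset I_j$. Along a solution, $\tau$ is Lipschitz, and by \eqref{speed}
\begin{equation}\label{tau}
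\dot\tau=1+O(\beta)\in[\tfrac12,2],\qquad 0<\dot L\lesssim L^{-1}.
\end{equation}
Let $J_0,\dots,J_N$ be the components of $\RR\setminus\bigcup_jZ_j$, from left to right. Let $\chi$ be the continuous function which equals $v_j$ on $Z_j$, is affine on $J_1,\dots,J_{N-1}$, and is constant on $J_0$ and $J_N$. We define
$$\cE:=\int_\RR(e-\chi p)\,dx-\frac14\sum_{j=1}^N\mu_j=\sum_{j=1}^N\cZ_j+\sum_{j=0}^N\cJ_j,$$
where
$$\cZ_j:=\int_{Z_j}(e-v_jp)\,dx-\frac{\mu_j}4,\qquad\cJ_j:=\int_{J_j}(e-\chi p)\,dx .$$
We also set
$$\cN:=\cE+e^{-L/2},\qquad Y:=\tau\cN .$$

\begin{lemma}\label{lem_func}
If $\delta(U)<\delta_0$, then
\begin{gather}
\frac14\int_{Z_j}\big(|A_j|^2+|B_j|^2\big)dx-\frac CL(\beta^2+e^{-L})\le\cZ_j\le\frac12\beta^2,\label{Z}\\
\cJ_j\simeq\int_{J_j}e\,dx\lesssim\beta^2+e^{-L},\label{J}\\
\cN\simeq\beta^2+e^{-L/2}\simeq\delta(U)^2+e^{-L/2}.\label{N}
\end{gather}
\end{lemma}

\begin{proof}
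Let $G:=\frac12\rho^2-\frac14\rho^4=\frac14-\frac14(1-\rho^2)^2$. Since $\rho^2\le2$, we have $0\le G\le\frac14$. Bogomolny's identity reads
\begin{equation}\label{bogo}
e-v_jp=\tfrac12|A_j|^2+\Pi_j,\qquad\Pi_j:=\tfrac12\mu_j^2|\phi_x|^2+W=\tfrac12|B_j|^2+\epsilon_j\mu_jG_x .
\end{equation}
Integration over $Z_j$ gives the upper bound in \eqref{Z}.

For the lower bound, let $s(x):=\min(1,2-2|x-\xi_j|/L)$ on $Z_j$. Since also $\Pi_j\ge\frac14|B_j|^2$, we have
$$\Pi_j=s\Pi_j+(1-s)\Pi_j\ge\tfrac14|B_j|^2+\epsilon_j\mu_jsG_x .$$
An integration by parts gives $\epsilon_j\int_{Z_j}sG_x=m_1-m_0$. Here $m_1$ and $m_0$ are the mean values of $G$ on the two components of $\{L/2\le|x-\xi_j|\le L\}$, on which $H_j$ is close to $1$ and to $0$ respectively. By \eqref{coer1} and the decay of the tails of $H$,
$$\big(\tfrac14-m_1\big)+m_0\lesssim L^{-1}(\beta^2+e^{-L}).$$
This proves \eqref{Z}.

The bounds \eqref{J} follow from $|p|\le e$, $\|\chi\|_{L^\infty}<1$ and \eqref{coer1}. Since $|A_j|^2+|B_j|^2\lesssim e$, we obtain
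$$c\beta^2-CL^{-1}(\beta^2+e^{-L})\le\cE\le C(\beta^2+e^{-L}).$$
As $L$ is large, this gives \eqref{N}.
\end{proof}

\begin{proposition}[Endpoint monotonicity]\label{prop_mono}
On any time interval on which a solution satisfies $\delta(U(t))<\delta_0$, we have
\begin{equation}\label{mono}
\dot Y\ge-C\tau^{-3/2}(1+Y^{1/2})Y-Ce^{-L/3}\qquad\text{and}\qquad\dot\cN\le\frac C\tau\cN .
\end{equation}
\end{proposition}

\begin{proof}
For $1\le j<N$ and $x\in J_j$,
$$\chi=v_j+\frac{x-\xi_j-L}{\sigma_j},\qquad\sigma_j:=\frac{\xi_{j+1}-\xi_j-2L}{v_{j+1}-v_j}\ge\tau-CL .$$
Put $\eta:=\beta+L^{-1}$. By \eqref{speed} and \eqref{tau}, $\dot\sigma_j=1+O(\eta)$ and $\dot\xi_j+\dot L=v_j+O(\eta)$. Hence
$$\chi_x=\frac1{\sigma_j},\qquad\chi_t=-\frac{\chi+O(\eta)}{\sigma_j}\qquad\text{on }J_j,$$
while $\chi_t=\chi_x=0$ outside these intervals. By \eqref{laws},
$$\dot\cE=-\int_\RR\big(\chi_tp+\chi_x(e-2W)\big)dx=-\sum_{j=1}^{N-1}\frac1{\sigma_j}\int_{J_j}\big(e-\chi p-2W+O(\eta)p\big)dx .$$
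With \eqref{J} and \eqref{N}, this gives $|\dot\cE|\lesssim\cN/\tau$. The second inequality in \eqref{mono} follows, since $L$ increases.

For the first one, we drop the term $2W$, which has a good sign. By \eqref{Z}, $\sum_j\cJ_j\le\cE+C\cN/L$. Therefore
$$\tau\dot\cE\ge-(1+C\eta)\sum_j\cJ_j\ge-\cE-C\eta\cN .$$
Together with \eqref{tau}, this yields
$$\dot Y=\dot\tau\cN+\tau\dot\cE-\tfrac12\tau\dot Le^{-L/2}\ge-C\eta\cN-CLe^{-L/2}.$$
It remains to note that $\eta\lesssim\tau^{-1/2}(1+Y^{1/2})$.
\end{proof}

\begin{corollary}[Backward estimate]\label{cor_back}
For every $M\ge1$ there exist $\tau_M,C_M>0$ with the following property. Assume that a solution satisfies $\delta(U(T))<\delta_0$, $Y(T)\le M$ and $\tau(T)>\tau_M$. Then there is $T_*<T$ such that $\tau(T_*)=\tau_M$ and, for all $t\in[T_*,T]$, we have $\delta(U(t))\le\delta_0/2$, $Y(t)\le2M$ and
\begin{equation}\label{back}
Y(t)\le\big(1+C_M\tau(t)^{-1/2}\big)Y(T)+C_Me^{-L(t)/4}.
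\end{equation}
\end{corollary}

\begin{proof}
Consider the maximal interval $(T_*,T]$ on which $\delta(U)<\delta_0$, $Y<2M$ and $\tau>\tau_M$. It is bounded by \eqref{tau}. On this interval, \eqref{mono} gives
$$\dot Y\ge-CM^{1/2}\tau^{-3/2}Y-Ce^{-L/3}.$$
Since $\dot\tau\ge\frac12$, Gr\"onwall's lemma yields \eqref{back}, with $C_M$ independent of $\tau_M\ge1$. If $\tau_M$ is large, then \eqref{back} implies $Y\le\frac32M$, and \eqref{N} implies $\delta(U)^2\lesssim M/\tau_M$, so $\delta(U)\le\delta_0/2$. Thus the interval can only end where $\tau=\tau_M$.
\end{proof}

\begin{corollary}\label{cor_kappa}
For a pure multi-kink, $\xi(t)/t\to v$ and the limit
$$\kappa:=\lim_{t\to+\infty}t\,\cN(t)\in[0,\infty]$$
exists. It satisfies
\begin{equation}\label{kappa}
c\kappa\le\liminf_{t\to+\infty}t\,\delta(U(t))^2\le\limsup_{t\to+\infty}t\,\delta(U(t))^2\le C\kappa .
\end{equation}
If $\kappa=0$, then $\cN(t)=O(e^{-c\sqrt t})$.
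\end{corollary}

\begin{proof}
Since $\beta\to0$, we have $\xi/t\to v$ and $\tau/t\to1$. Let $\kappa:=\liminf Y$, and assume that it is finite. Apply \eqref{back} with $M=\kappa+1$ at times $T\to+\infty$ along which $Y(T)\to\kappa$. For all large $t$, we obtain
$$Y(t)\le(1+C_M\tau^{-1/2})\kappa+C_Me^{-L/4}.$$
Hence $Y\to\kappa$, and the last assertion holds. If $\kappa=\infty$, then $Y\to\kappa$ trivially. In both cases \eqref{kappa} follows from \eqref{N}.
\end{proof}

\section{Asymptotic behavior of the trapped wave}\label{s_wave}

A change of variables in \eqref{def_h} gives
\begin{equation}\label{norm_h}
\|h_\phi(t)\|_\cH^2=t\sum_{l=1}^n\int_{v_{2l-1}t}^{v_{2l}t}\Big(\frac12q_0^2+\frac12q_1^2+\frac xt\,q_0q_1\Big)dx .
\end{equation}
We first show that $h_\phi(t)$ is almost conserved in the weak sense.

\begin{lemma}\label{lem_modes}
For every $M\ge1$ there exist $t_M,C_M>0$ with the following property. Assume that, on an interval $[t_1,t_2]$ with $t_1\ge t_M$, a solution satisfies
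$$\delta(U(t))<\delta_0,\qquad\beta(t)\le Mt^{-1/2},\qquad|\xi(t)-vt|\le Mt^{1/2}.$$
Then, for every $k\in\cH$ of class $C^1$,
\begin{equation}\label{modes}
\big|\langle h_\phi(t_2)-h_\phi(t_1),k\rangle_\cH\big|\le C_M\|k\|_{C^1}\,t_1^{-1/6}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $k$ has only one nonzero component, of index $l$, and that $\|k\|_{C^1}=1$. Constants may depend on $M$. Write $v_-=v_{2l-1}$, $v_+=v_{2l}$ and
\begin{gather*}
k_+:=k(\log(t+x)),\qquad k_-:=k(\log(t-x)+\ell_{2l}),\\
\Xi:=k_++k_-,\qquad\Upsilon:=k_+-k_- .
\end{gather*}
Then $\Xi_t=\Upsilon_x$ and $\Xi_x=\Upsilon_t$. By the periodicity of $k$, the function $\Upsilon$ vanishes on both lines $x=v_\pm t$. Moreover,
$$2\langle h_\phi(t),k\rangle_\cH=\int_{v_-t}^{v_+t}(\Xi q_0+\Upsilon q_1)\,dx .$$

\emph{Step 1: Truncation.} Let $\Lambda:=t^{2/3}$, $D:=\min(x-v_-t,\,v_+t-x)$ and $\Gamma(s):=\min(1,\max(0,s))$. We define
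$$\omega:=\Gamma(D/\Lambda+2),\qquad\tilde\omega:=\Gamma(D/\Lambda-1).$$
Their first derivatives are $O(\Lambda^{-1})$ and are supported in the strips $S:=\{|D|\le2\Lambda\}$. For large $t$, the two kinks lie in $\{|D|\le\Lambda/2\}$, and the others are at distance at least $ct$ from the support of $\omega$. Thus $\rho\ge\frac12$ on $\{D\ge\Lambda\}$ and, by \eqref{coer1} and \eqref{currents},
\begin{equation}\label{small}
\|1-\rho\|_{L^2(D\ge\Lambda)}+\|\rho\|_{L^2(-2\Lambda\le D\le-\Lambda)}+\|q_0\|_{L^2}+\|q_1\|_{L^2}\lesssim t^{-1/2}.
\end{equation}
On the support of $\omega$, the functions $\Xi$ and $\Upsilon$ are bounded and their first derivatives are $O(t^{-1})$. In particular, $|\Upsilon|\lesssim\Lambda/t$ on $S$. Set
$$\Omega(t):=\int_\RR\big(\omega\,\Xi q_0+\tilde\omega\,\Upsilon\rho^{-2}q_1\big)dx .$$
By \eqref{small} and the Cauchy-Schwarz inequality,
$$|\Omega(t)-2\langle h_\phi(t),k\rangle_\cH|\lesssim\Lambda^{1/2}t^{-1/2}+t^{-1}\lesssim t^{-1/6}.$$

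\emph{Step 2: Variation of $\Omega$.} Near the support of $\tilde\omega$, the phase $\theta$ of $\phi$ is locally an $H^1$ function of $(t,x)$, with $\theta_t=\rho^{-2}q_0$ and $\theta_x=\rho^{-2}q_1$. Hence $\partial_t(\rho^{-2}q_1)=\partial_x(\rho^{-2}q_0)$ there. Combining this with $\partial_tq_0=\partial_xq_1$, we find
\begin{align*}
\dot\Omega={}&\int(\omega-\tilde\omega\rho^{-2})(\Xi_tq_0-\Xi_xq_1)\,dx+\int\Xi\,(\omega_tq_0-\omega_xq_1)\,dx\\
&+\int\Upsilon\rho^{-2}(\tilde\omega_tq_1-\tilde\omega_xq_0)\,dx .
\end{align*}
We have $\|\omega-\tilde\omega\rho^{-2}\|_{L^2}\lesssim\Lambda^{1/2}$, so the first integral is $O(\Lambda^{1/2}t^{-3/2})$. The second one is $O(\Lambda^{-1}t^{-1})$, by \eqref{small} and the pointwise bound in \eqref{currents}. The third one is $O(\Lambda^{1/2}t^{-3/2})$, because $|\Upsilon|\lesssim\Lambda/t$ on $S$. Therefore $|\dot\Omega|\lesssim t^{-7/6}$, and \eqref{modes} follows by integration.
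\end{proof}

Theorem \ref{th_wave} is a consequence of Corollary \ref{cor_kappa} and of the next proposition.

\begin{proposition}\label{prop_wave}
Let $\phi$ be a pure multi-kink with $\kappa<\infty$. Then $h_\phi(t)$ converges weakly to some $h\in\cH$, and $\|h\|_\cH^2\le\kappa$. If $\|h\|_\cH^2=\kappa$, the convergence is strong.
\end{proposition}

\begin{proof}
We have $\beta=O(t^{-1/2})$, hence $|\xi-vt|=O(t^{1/2})$ by \eqref{speed}. By \eqref{norm_h} and \eqref{currents}, $h_\phi(t)$ is bounded in $\cH$. So Lemma \ref{lem_modes} gives a weak limit $h$.

Let $\mathcal O:=\bigcup_lJ_{2l-1}$, and define $h^\flat(t)$ by \eqref{def_h} with $q_0,q_1$ replaced by $q_0\mathbf 1_{\mathcal O},q_1\mathbf 1_{\mathcal O}$. The difference $h_\phi-h^\flat$ is bounded in $\cH$ and is supported in a set of measure $O(t^{-1/2})$. Thus $h^\flat(t)\rightharpoonup h$.

On $\mathcal O$, we have $\rho=1+o(1)$ and $\chi=x/t+o(1)$ uniformly. Dropping the nonnegative contribution of the modulus, we also have
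$$e-\chi p\ge\rho^{-2}\big(\tfrac12q_0^2+\tfrac12q_1^2+\chi q_0q_1\big)\qquad\text{on }\mathcal O .$$
The last quadratic form is uniformly positive definite. Hence, by \eqref{norm_h},
$$\|h^\flat\|_\cH^2\le(1+o(1))\,t\sum_l\cJ_{2l-1}.$$
By \eqref{Z}, \eqref{J} and \eqref{currents}, the other terms of $\cE$ add up to at least
$$c\int_{\RR\setminus\mathcal O}(q_0^2+q_1^2)\,dx-C\cN/L .$$
We conclude that
$$\|h^\flat(t)\|_\cH^2+c\,\|h_\phi(t)-h^\flat(t)\|_\cH^2\le\kappa+o(1).$$
Both remaining assertions follow.
\end{proof}

\section{Construction of an infinite-dimensional family of pure multi-kinks}\label{s_constr}

In this section we prove Theorem \ref{th_exist}. We fix $R>0$, and constants may depend on $R$.

\subsection{Final data and statement of the uniform estimates}

Let $T$ be large, $h\in\cH$ with $\|h\|_\cH\le R$, and $b\in\RR^N$ with $|b|\le T^{2/3}$. With the kinks placed at $vT+b$, set
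$$K:=\sum_lH_{2l-1}H_{2l},\qquad\dot K:=-\sum_l\big(v_{2l-1}H_{2l-1}'H_{2l}+v_{2l}H_{2l-1}H_{2l}'\big).$$
On each interval $[v_{2l-1}T+2T^{2/3},\,v_{2l}T-2T^{2/3}]$, let $(\Theta_0,\Theta_1)$ be the pair $(\theta_t,\theta_x)$ given by \eqref{free} at $t=T$. We extend it by zero elsewhere, and put $\Theta(x):=\int_{-\infty}^x\Theta_1$. Let $\phi^{T,h,b}$ be the solution of \eqref{KG} with
$$U^{T,h,b}(T)=e^{\ii\Theta}\big(K,\ \dot K+\ii\Theta_0K\big).$$
For fixed $T$, it depends continuously on $(h,b)$.

We denote by $h^T\in\cH$ the function obtained from \eqref{def_h} at $t=T$ with $(\Theta_0,\Theta_1)$ in place of $(q_0,q_1)$. It coincides with $h$ outside a set of measure $O(T^{-1/3})$, which does not depend on $h$ and on which $h^T=0$. Thus $\|h^T\|_\cH\le\|h\|_\cH$ and $h^T\to h$ as $T\to+\infty$.

\begin{lemma}\label{lem_final}
As $T\to+\infty$, uniformly in $(h,b)$, the solution $\phi=\phi^{T,h,b}$ satisfies
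\begin{gather*}
\delta(U(T))=o(1),\qquad E(U)=\tfrac14\sum_j\gamma_j+o(1),\qquad\xi(T)=vT+b+o(1),\\
Y(T)=\|h^T\|_\cH^2+o(1),\qquad\|h_\phi(T)-h^T\|_\cH=o(1).
\end{gather*}
\end{lemma}

\begin{proof}
We have $\delta((K,\dot K);vT+b)=O(e^{-cT})$ and $\|\Theta_0\|_{L^2}+\|\Theta_1\|_{L^2}\lesssim T^{-1/2}$. Moreover, $\Theta$ is constant within distance $T^{2/3}$ of each kink. This gives the first two estimates. The third follows from Lemma \ref{lem_mod}.

The states $U(T)$ and $(K,\dot K)$ have the same centers, hence the same weight $\chi$. By Lemma \ref{lem_func}, the value of $\cE$ on $(K,\dot K)$ is $O(e^{-L})$. Therefore
$$\cE(T)=\int_\RR K^2\big(\tfrac12\Theta_0^2+\tfrac12\Theta_1^2+\chi\Theta_0\Theta_1\big)dx+O(e^{-L}).$$
Also $q_0=K^2\Theta_0$ and $q_1=K^2\Theta_1$. On the support of $(\Theta_0,\Theta_1)$, we have $K=1+o(1)$ and $\chi=x/T+o(1)$. Since $\tau(T)/T\to1$, the last two estimates follow from \eqref{norm_h}.
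\end{proof}

\begin{proposition}\label{prop_unif}
There exist $T_0,C>0$ and, for all large $T$, a continuous map $F_T(h,b)\in\RR^N$ with
\begin{equation}\label{F}
|F_T(h,b)-b|\le T^{2/3},
\end{equation}
such that the following holds. If $F_T(h,b)=0$, then $\phi=\phi^{T,h,b}$ satisfies, for all $t\in[T_0,T]$ and all $k\in\cH$ of class $C^1$,
\begin{gather}
\delta(U(t))\le\min(\delta_0/2,\,Ct^{-1/2}),\qquad|\xi(t)-vt|\le Ct^{1/2},\label{u1}\\
Y(t)\le(1+Ct^{-1/2})Y(T)+Ce^{-c\sqrt t},\label{u2}\\
|\langle h_\phi(t)-h_\phi(T),k\rangle_\cH|\le C\|k\|_{C^1}t^{-1/6}.\label{u3}
\end{gather}
\end{proposition}

We say that $\phi^{T,h,b}$ is \emph{adjusted} if $F_T(h,b)=0$. By \eqref{F} and Brouwer's theorem, the map $b\mapsto b-F_T(h,b)$ has a fixed point. So adjusted solutions exist for every $h$ and all large $T$.

\subsection{Compactness argument assuming the uniform estimates}

We use the weak continuity of the flow: if $U^m(T_0)\rightharpoonup U(T_0)$ in $H^1\times L^2$, then $U^m(t)\rightharpoonup U(t)$ for every $t$, and $\phi^m\to\phi$ locally uniformly. Indeed, the $U^m$ are bounded in $H^1\times L^2$ on bounded time intervals. By Ascoli's theorem a subsequence of $\phi^m$ converges locally uniformly, and the limit solves \eqref{KG} with data $U(T_0)$. It equals $\phi$ by uniqueness.

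\begin{lemma}\label{lem_compact}
Let $U^m$ be adjusted solutions with final times $T_m\to+\infty$. Then a subsequence of $U^m(T_0)$ converges strongly in $H^1\times L^2$. The solution issued from the limit is a pure multi-kink with $\delta(U(t))\le Ct^{-1/2}$ for $t\ge T_0$.
\end{lemma}

\begin{proof}
By \eqref{u1} and \eqref{coer1}, the sequence $U^m(T_0)$ is bounded. After extraction, it converges weakly to some $U(T_0)$. Fix $t\ge T_0$. Then $\cV(U^m(t))\rightharpoonup\cV(U(t))$ in $L^2$, and the centers $\xi^m(t)$ stay bounded. Extracting convergent centers and phases, and using Lemma \ref{lem_coer} and lower semicontinuity, we get $\delta(U(t))\le Ct^{-1/2}$.

Thus $U$ is a pure multi-kink, and
$$E(U)=\tfrac14\sum_j\gamma_j=\lim_mE(U^m)$$
by Lemma \ref{lem_final}. Consequently $\cV(U^m(T_0))\to\cV(U(T_0))$ strongly in $L^2$. Outside a fixed compact set we have $|\phi^m(T_0)|\le\frac12$, hence $|\phi^m(T_0)|\le2|f(\phi^m(T_0))|$. Together with local uniform convergence, this shows that $\phi^m(T_0)$ also converges in $L^2$.
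\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{th_exist}]
Given $h$, take $R\ge\|h\|_\cH$ and adjusted solutions $\phi^{T_m,h,b_m}$ with $T_m\to+\infty$. Let $\phi$ be a limit given by Lemma \ref{lem_compact}. By continuity of the flow, the convergence is strong at every time. We pass to the limit in \eqref{u2} and \eqref{u3}, using Lemma \ref{lem_final}. This gives
$$Y(t)\le(1+Ct^{-1/2})\|h\|_\cH^2+Ce^{-c\sqrt t},\qquad|\langle h_\phi(t)-h,k\rangle_\cH|\le C\|k\|_{C^1}t^{-1/6}.$$
Hence $\kappa\le\|h\|_\cH^2$, and the weak limit in Proposition \ref{prop_wave} is $h$. That proposition shows that $\kappa=\|h\|_\cH^2$ and that $h_\phi(t)\to h$ strongly. The bounds on $\delta$ follow from \eqref{kappa}, whose constants depend only on $v$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_unif}}

Let $M:=R^2+1$, and let $T_0>\tau_M$ be large. By Lemma \ref{lem_final}, Corollary \ref{cor_back} applies to every $\phi^{T,h,b}$ when $T$ is large. It provides a time $T_*=T_*(h,b)$ with $\tau(T_*)=\tau_M$. The bound $\dot\tau\ge\frac12$ holds in a neighborhood of $[T_*,T]$, so $T_*$ depends continuously on $(h,b)$. We define
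$$t_*:=\max(T_*,T_0),\qquad F_T(h,b):=\xi(t_*)-vt_* .$$
This map is continuous. On $[T_*,T]$ we have
\begin{equation}\label{beta_tau}
|\dot\xi-v|\lesssim\beta\lesssim\delta(U)\lesssim\tau^{-1/2}.
\end{equation}
Since $\dot\tau\ge\frac12$ and $\tau(T)\le2T$, integration gives $|F_T(h,b)-b|\lesssim T^{1/2}$. This proves \eqref{F} for large $T$.

Assume now that $F_T(h,b)=0$. Then $\xi(t_*)=vt_*$, so $\tau(t_*)=t_*\ge T_0>\tau_M$. Thus $t_*\neq T_*$, which means that $t_*=T_0>T_*$. It follows that $\tau(t)\ge t/2$ on $[T_0,T]$. Estimate \eqref{u1} now follows from \eqref{beta_tau} and $\xi(T_0)=vT_0$, and \eqref{u2} follows from \eqref{back}. The constants in these bounds do not depend on $T_0$. So, if $T_0$ is large enough, Lemma \ref{lem_modes} applies on $[t,T]$ and gives \eqref{u3}. \qed

\subsection{Dimension of the family}

We prove the second part of Theorem \ref{th_exist}. We use the following classical fact \cite[Theorem VI.1]{hw}: if $X$ is a compact metric space of covering dimension less than $m$, then every continuous map $X\to\RR^m$ is a uniform limit of continuous maps which omit the value $0$.

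Take $R=1$. Let $X\subset H^1\times L^2$ be the set of all limits of sequences $U^m(T_0)$ as in Lemma \ref{lem_compact}. By that lemma and a diagonal argument, $X$ is compact. It consists of data at time $T_0$ of pure multi-kinks with $\delta(U(t))=O(t^{-1/2})$. Since the flow is a homeomorphism, it suffices to show that $X$ has infinite dimension.

Suppose that $\dim X<m$. Choose orthonormal elements $k_1,\dots,k_m\in\cH$ of class $C^1$. For $a$ in the closed unit ball $\mathbb B$ of $\RR^m$, let $h^a:=\sum_ra_rk_r$. For $t_1\ge T_0$, define a continuous map $g:H^1\times L^2\to\RR^m$ by
$$g(U(T_0)):=\big(\langle h_\phi(t_1),k_r\rangle_\cH\big)_{1\le r\le m}.$$
By \eqref{u3} and Lemma \ref{lem_final}, we can fix $t_1$ so large that, for all large $T$,
\begin{equation}\label{g}
|g(U^{T,h^a,b}(T_0))-a|\le\tfrac14\qquad\text{whenever }a\in\mathbb B\text{ and }F_T(h^a,b)=0 .
\end{equation}
By the fact recalled above and Tietze's theorem, there is a continuous map $\tilde g:H^1\times L^2\to\RR^m$ which does not vanish on $X$ and satisfies $|\tilde g-g|\le\frac14$ everywhere.

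Let $\pi:\RR^m\to\mathbb B$ be the nearest point projection. By \eqref{F}, the continuous map
$$(a,b)\longmapsto\Big(\pi\big(a-\tilde g(U^{T,h^a,b}(T_0))\big),\ b-F_T(h^a,b)\Big)$$
sends $\mathbb B\times\{|b|\le T^{2/3}\}$ into itself, so it has a fixed point $(a,b)$. At this point $F_T(h^a,b)=0$. By \eqref{g}, the argument of $\pi$ has norm at most $\frac12$, and therefore $\tilde g(U^{T,h^a,b}(T_0))=0$. Letting $T\to+\infty$ and using Lemma \ref{lem_compact}, we find a zero of $\tilde g$ in $X$. This contradiction completes the proof of Theorem \ref{th_exist}. \qed

\section{Classification of the pure multi-kinks with fast convergence}\label{s_class}

In this section we prove Theorem \ref{th_class}. Given $(y,\vartheta)$, we write $K=K_{y,\vartheta}$ and
$$\cL:=\partial_t^2-\partial_x^2+\nabla^2W(K).$$
Constants may depend on $(y,\vartheta)$. We use the following estimate, which is proved in the appendix.

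\begin{lemma}\label{lem_lin}
There exist $t_0,\nu,C>0$ with the following property. Let $t_0\le t\le T$ and $\mathbf z=(z,\partial_tz)\in C([t,T],H^1\times L^2)$. Assume that, for some continuous function $g\ge0$,
$$\|\cL z(s)\|_{L^2}\le s^{-2}\|z(s)\|_{H^1}+g(s),\qquad s\in[t,T].$$
Then
$$\|\mathbf z(t)\|_{H^1\times L^2}\le Ct\Big((T/t)^\nu\|\mathbf z(T)\|_{H^1\times L^2}+\int_t^T(s/t)^\nu g(s)\,ds\Big).$$
\end{lemma}

\subsection{Existence and uniqueness of $\Phi_{y,\vartheta}$}

On each $I_j$, the function $K$ differs from an exact traveling kink by $O(e^{-ct})$ in $L^2\cap L^\infty$, and so do its derivatives up to order two. Hence
$$\|\partial_t^2K-\partial_x^2K+\nabla W(K)\|_{L^2}\lesssim e^{-ct}.$$
Let $\phi^T$ be the solution with data $(K,\partial_tK)(T)$ at time $T$, and let $z:=\phi^T-K$. As long as $\|z(s)\|_{H^1}\le s^{-3}$ and $s$ is large,
$$\|\cL z(s)\|_{L^2}\le C\|z(s)\|_{H^1}^2+Ce^{-cs}\le s^{-2}\|z(s)\|_{H^1}+Ce^{-cs}.$$
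Lemma \ref{lem_lin} then gives $\|\mathbf z(t)\|_{H^1\times L^2}\le Ce^{-ct/2}$, with $C$ independent of $T$. By continuity, this bound holds on $[t_1,T]$ for some $t_1$ independent of $T$. A weak limit as $T\to+\infty$ provides an exponentially converging solution $\Phi_{y,\vartheta}$.

If two solutions satisfy \eqref{fast}, their difference $z$ satisfies $\|\cL z(s)\|_{L^2}\le s^{-2}\|z(s)\|_{H^1}$ for large $s$. We apply Lemma \ref{lem_lin} with $g=0$ and let $T\to+\infty$. This gives $z=0$ and proves the first part of Theorem \ref{th_class}.

\subsection{Identification of the solution when $\kappa=0$}

\begin{proposition}\label{prop_zero}
A pure multi-kink with $\kappa=0$ is equal to some $\Phi_{y,\vartheta}$.
\end{proposition}

\begin{proof}
Call a quantity negligible if it is $O(t^{-k})$ for every $k$. By Corollary \ref{cor_kappa}, $\beta$ is negligible. By \eqref{speed}, there is $y\in\RR^N$ such that $\xi(t)-vt-y$ is negligible.

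For large $t$, the modulus $\rho$ is bounded below in the simply connected region
$$\{\xi_{2l-1}(t)-1\le x\le\xi_{2l}(t)+1\}.$$
There $\phi$ has a continuous phase $\theta$, and $\|\theta_t\|_{L^2}+\|\theta_x\|_{L^2}\lesssim\beta$ by \eqref{currents}. The mean value of $\theta$ on the unit interval centered at $\frac12(v_{2l-1}+v_{2l})t$ has derivative $O(\beta)$. So it converges to some $\vartheta_l$, with a negligible error. The oscillation of $\theta$ across the region at time $t$ is $O(t^{1/2}\beta)$. Hence the phases $\alpha_{2l-1}$ and $\alpha_{2l}$ of Lemma \ref{lem_coer} differ from $\vartheta_l$ by negligible quantities, modulo $2\pi$.

It now follows from \eqref{coer1} and \eqref{coer2} that $\phi$ satisfies \eqref{fast}. Thus $\phi=\Phi_{y,\vartheta}$.
\end{proof}

\subsection{Logarithmic drift of the kinks}

\begin{proposition}\label{prop_drift}
Every pure multi-kink satisfies
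$$\liminf_{t\to+\infty}\frac{|\xi(t)-vt|}{\log t}\ge c\kappa .$$
\end{proposition}

\begin{proof}
Let $E_j:=\int_{Z_j}e\,dx$, $P_j:=\int_{Z_j}p\,dx$ and $\Delta:=|\xi-vt|=o(t)$. The definition of $\cZ_j$ can be rewritten as
$$\gamma_j^2v_j(P_j-v_jE_j)=E_j-\tfrac14\gamma_j-\gamma_j^2\cZ_j .$$
We sum over $j$ and use that the total energy is $\frac14\sum_j\gamma_j$. By Lemma \ref{lem_func}, for large $t$,
\begin{equation}\label{balance}
\sum_j\gamma_j^2v_j(P_j-v_jE_j)=-\sum_{j=0}^N\int_{J_j}e\,dx-\sum_{j=1}^N\gamma_j^2\cZ_j\le-c\cN+Ce^{-L/2}.
\end{equation}

Let $\psi$ be the continuous function which equals $\gamma_j^2v_j(x-v_jt)$ on $Z_j$, is affine in $x$ on $J_1,\dots,J_{N-1}$, and is constant in $x$ on $J_0$ and $J_N$. Its values at the endpoints of the $Z_j$ are $O(\Delta+L)=o(t)$, and their time derivatives are $o(1)$. These endpoints move with bounded speed. Therefore $\psi_t$ and $\psi_x$ are $o(1)$ uniformly on the $J_j$.

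Set $\Psi:=\int_\RR\psi e\,dx$. By \eqref{laws}, \eqref{J} and \eqref{balance},
$$\dot\Psi=\sum_j\gamma_j^2v_j(P_j-v_jE_j)+o(\cN)\le-\tfrac c2\cN+Ce^{-L/2}.$$
On the other hand, \eqref{coer1} gives $\int_{Z_j}|x-\xi_j|\,e\,dx\lesssim1+L\beta^2$. With \eqref{J}, this yields $|\Psi|\lesssim1+\Delta+L\cN$. Integrating from a fixed large time $t_1$, we obtain
$$\int_{t_1}^t\cN\,ds\le C\big(\Delta(t)+t^{1/2}\cN(t)\big)+O(1).$$
By the second inequality in \eqref{mono}, $\cN(t)\lesssim\cN(s)$ for $s\in[t/2,t]$. Hence
$$t^{1/2}\cN(t)\lesssim t^{-1/2}\int_{t/2}^t\cN\,ds,$$
and this term can be absorbed into the left-hand side. Since $(\log t)^{-1}\int_{t_1}^t\cN\,ds\to\kappa$, the proposition follows.
\end{proof}

We can now prove the second part of Theorem \ref{th_class}. If a pure multi-kink is none of the $\Phi_{y,\vartheta}$, then $\kappa>0$ by Proposition \ref{prop_zero}. The first inequality follows from \eqref{kappa}. The second follows from Proposition \ref{prop_drift}, since by Lemma \ref{lem_mod} any admissible positions differ from the centers by $o(1)$. \qed

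\section{Appendix}

\subsection{Proof of Lemma \ref{lem_lin}}

Let $\eta:=\frac1{10}\min_j(v_{j+1}-v_j)$. Let $\bar\chi$ be a smooth nondecreasing function with values in $[v_1,v_N]$ which equals $v_j$ on $[v_j-2\eta,v_j+2\eta]$. In this appendix we use the notations
$$\chi:=\bar\chi(x/t),\qquad D:=\partial_t+\chi\partial_x,\qquad V:=\nabla^2W(K).$$
The first derivatives of $\chi$ are $O(1/t)$ and are supported in
$$S:=\{x:\ |x/t-v_j|\ge2\eta\ \text{for all }j\}.$$
For large $t$, we have $\|DV\|_{L^\infty}\lesssim e^{-ct}$. On the larger set where $|x/t-v_j|\ge\eta$ for all $j$, we also have $V=V_\infty+O(e^{-ct})$. Here $V_\infty$ is locally constant and equal to the Hessian of $W$ at a vacuum, so $V_\infty\ge0$. Define
$$\cF:=\frac12\int_\RR\big(|Dz|^2+(1-\chi^2)|z_x|^2+Vz\cdot z\big)dx .$$

\emph{Step 1: Lower bound.} Choose smooth functions $\omega_0,\dots,\omega_N$ of $x/t$ with $\sum_j\omega_j^2=1$. For $j\ge1$, we require that $\omega_j=1$ where $|x/t-v_j|\le\eta$ and that $\omega_j=0$ where $|x/t-v_j|\ge2\eta$. Then
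$$2\cF=\|Dz\|_{L^2}^2+\sum_{j=0}^N\int\big((1-\chi^2)|(\omega_jz)_x|^2+\omega_j^2\,Vz\cdot z\big)dx+O(t^{-2})\|z\|_{L^2}^2 .$$
By \eqref{bogo}, the kink $e^{\ii\alpha}H_j$ minimizes $\int\Pi_j\,dx$ under compactly supported perturbations. Its second variation is therefore nonnegative. So the term of index $j\ge1$ is at least $-Ce^{-ct}\|z\|_{L^2}^2$. In the term of index $0$, we replace $V$ by $V_\infty$ and use that $\omega_0=1$ on $S$. For a large constant $C_0$, the functional $\cG:=\cF+C_0t^{-2}\|z\|_{L^2}^2$ thus satisfies
\begin{equation}\label{G}
\cG\gtrsim\|Dz\|_{L^2}^2+t^{-2}\|z\|_{L^2}^2+\int_S\big(|z_x|^2+V_\infty z\cdot z\big)dx .
\end{equation}
Since $\|\mathbf z\|_{H^1\times L^2}^2\lesssim\cF+C\|z\|_{L^2}^2$, we also have
\begin{equation}\label{G2}
t^{-2}\|\mathbf z\|_{H^1\times L^2}^2\lesssim\cG\lesssim\|\mathbf z\|_{H^1\times L^2}^2 .
\end{equation}

\emph{Step 2: Time derivative.} Integrations by parts give
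\begin{gather*}
\dot\cF=\int\Big(\cL z\cdot Dz+\tfrac12(DV)z\cdot z+\chi_t\,z_t\cdot z_x-\tfrac12\chi_x\big(|z_t|^2+|z_x|^2-Vz\cdot z\big)\Big)dx,\\
\frac d{dt}\|z\|_{L^2}^2=\int\big(2z\cdot Dz+\chi_x|z|^2\big)dx .
\end{gather*}
Using $|z_t|\le|Dz|+|z_x|$, \eqref{G}, \eqref{G2} and the assumption on $\cL z$, we obtain
$$|\dot\cG|\lesssim\frac{\cG}t+\cG^{1/2}\|\cL z\|_{L^2}\lesssim\frac\cG t+\cG^{1/2}g .$$
By Gr\"onwall's lemma, there is $\nu>0$ such that
$$\cG(t)^{1/2}\le(T/t)^\nu\,\cG(T)^{1/2}+C\int_t^T(s/t)^\nu g(s)\,ds .$$
The lemma follows from \eqref{G2}. \qed

\end{document}
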